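\documentclass{amsart}
\usepackage{amsfonts,amssymb,latexsym}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Localization of Chern roots]{Localization of Chern roots and
splitting of vector bundles on projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider Hartshorne's splitting problem for vector bundles on $\PP^n$
that have a small torus of symmetries. In the theorems of Kaneyama,
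Klyachko and Ilten-S\"uss, the dimension of the torus has to grow with the
rank. We prove that a bundle of rank $r$ on $\PP^n$, $n\geq 2r^3$, which is
equivariant for a torus of dimension two is a sum of line bundles, provided
that the weights of the torus do not lie on an irreducible conic. From
dimension three on, there is no condition on the weights. For a general
torus of dimension two, $n\geq 12r$ is enough. We also show that the sharp
bound $r<n$ of the toric case holds already for the group $\C^*$ scaling a
single coordinate.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

The subject of this paper is the splitting of vector bundles of small rank
on complex projective space, in the presence of a torus action. We have two
aims. One is to prove a splitting theorem in {\em every} rank for a torus of
{\em fixed} dimension, as small as two. The other is to find the optimal
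rank for the coordinate subtori studied by Ilten and S\"uss
\cite{Ilten-Suss}.

An algebraic vector bundle on $\PP^n$ {\em splits} if it is a direct sum of
line bundles. Hartshorne conjectured that every bundle of rank two splits
when $n\geq 7$ \cite{Hartshorne74}, and he raised the corresponding problem
for other small ranks \cite{Hartshorne79}. There is no rank $r\geq 2$ for
which all bundles of rank $r$ on $\PP^n$ are known to split when $n$ is
large.

The answer is known for bundles with many symmetries. Kaneyama
\cite{Kaneyama} and Klyachko \cite{Klyachko} proved that a bundle of rank
$r<n$ splits if it is equivariant for the big torus $(\C^*)^n$. Ilten and
S\"uss \cite[Theorem 8.1]{Ilten-Suss} treated the subtorus $(\C^*)^m$ which
scales $m$ of the coordinates, and obtained splitting for
$r<\min\{n,m+3\}$. Stapleton \cite{Stapleton} gave a direct proof when
$r=2$ and $m=1$. In all these results the torus is of a special shape, and
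its dimension limits the rank.

\medskip

Let $T$ be an algebraic torus which acts on $\PP^n$ with finite kernel. We
take coordinates in which the action is diagonal, and we call
$p_0,\ldots,p_n$ the coordinate points. The torus acts on the fiber of
$\Ocal(1)$ at $p_i$ by a character $a_i$. The $a_i$ are the {\em weights} of
the action. When $\dim T=2$ they are points of a plane, and we say that they
{\em lie on a conic} if an irreducible complex polynomial of degree two
vanishes at all of them.

Here is our main result.

\medskip

{\bf Theorem A}\hspace{5mm}{\it Let $E$ be a $T$-equivariant vector bundle
of rank $r\geq 2$ on $\PP^n$. Assume that $\dim T\geq 3$, or that
$\dim T=2$ and the weights do not lie on a conic. Then $E$ splits in each of
the following cases:

(i) the action has at least $2r^2$ distinct weights;

(ii) $n\geq 2r^3$.}

\medskip

For instance, let $(s,t)\in(\C^*)^2$ multiply the coordinate $x_i$ by
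$s^it^{i^3}$. The weights are $n+1$ distinct points of an irreducible cubic,
so they do not lie on a conic if $n\geq 6$. Every equivariant bundle whose
rank satisfies $2r^2\leq n+1$ therefore splits.

Theorem {\bf A} leaves out the two-dimensional tori whose weights lie on a
conic, such as the one with weights $(i,i^2)$. We do not settle this case.
The Appendix shows where our argument stops.

\medskip

The tangent bundle has rank $n$, is equivariant for every torus, and does
not split when $n\geq2$. So one cannot hope for better than a bound linear
in $r$. We obtain a linear bound for most two-dimensional tori.

\medskip

{\bf Theorem B}\hspace{5mm}{\it Let $r\geq 2$ and $n\geq 12r$. There is a
non-zero polynomial $\Phi$ on $(\C^2)^{n+1}$, depending only on $n$ and $r$,
with the following property. If $T=(\C^*)^2$ acts on $\PP^n$ with weights
$a_0,\ldots,a_n\in\Z^2$ such that $\Phi(a_0,\ldots,a_n)\neq 0$, then every
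$T$-equivariant vector bundle of rank $r$ splits.}

\medskip

A one-dimensional torus is sufficient if it has a large fixed component.

\medskip

{\bf Theorem C}\hspace{5mm}{\it Let $\C^*$ act non-trivially on $\PP^n$, and
let $E$ be an equivariant vector bundle of rank $r\geq 2$. If $\C^*$ fixes
pointwise a linear subspace of dimension at least $r$, then $E$ splits.}

\medskip

The group which scales one coordinate fixes a hyperplane. Hence every bundle
of rank $r<n$ which is equivariant for this group splits. This removes the
condition $r<m+3$ from the theorem of Ilten and S\"uss, and the tangent
bundle shows that the remaining condition $r<n$ is optimal.

\bigskip

Let us describe the method when $\dim T=2$. The equivariant Chern classes of
$E$ are the coefficients of a homogeneous polynomial $P(u,x,z_1,z_2)$ of
degree $r$. Here $x$ is the hyperplane class and $z_1,z_2$ are coordinates
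on the Lie algebra of $T$. We regard $P=0$ as a surface in $\PP^3$. The
localization of $P$ at the fixed point $p_i$ is
\begin{equation}\label{eq.intro}
P\vert_{x=a_i}=\prod_{w}(u-w),
\end{equation}
where $w$ runs over the weights of the fiber $E_{p_i}$. So each weight $a_i$
gives a plane which cuts the surface along lines. An irreducible component
$S$ of the surface falls into one of three cases.

\medskip

\noindent{\bf Case 1 :} $S$ is not ruled.

\noindent{\bf Case 2 :} $S$ is ruled, and is not a plane.

\noindent{\bf Case 3 :} $S$ is a plane.

\medskip

{\bf Case 1} is excluded in subsection \ref{subsec.nonruled}, because $S$
would contain more lines than the theorem of Cayley and Salmon allows. This
way of counting lines is familiar from the incidence geometry of Guth and
Katz \cite{Guth-Katz}. In {\bf Case 2} we show that $S$ is a smooth quadric
and that the weights lie on a conic (subsection \ref{subsec.ruled}).

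When only {\bf Case 3} occurs, $E$ has the equivariant Chern roots of a sum
of line bundles. In section \ref{sec.lines} we find a coordinate line on
which these roots give the splitting type of $E$, and a criterion of
Elencwajg and Forster \cite{Elencwajg-Forster} then shows that $E$ splits.
The search for this line can fail if most of the weights are collinear. In
that situation Theorem {\bf C} applies; it is proved in section
\ref{sec.fixed}.

The idea of treating equivariant Chern roots as a branched covering appears,
for toric bundles, in the work of Payne \cite{Payne}.

\bigskip

\begin{center}{\bf Notation}\end{center}

We work over $\C$. We write $M$ for the character lattice of $T$, and $M_\Q$,
$M_\R$, $M_\C$ for its extensions of scalars. Since the kernel of the action
is finite, the weights $a_0,\ldots,a_n$ span $M_\R$ as an affine space. We
also use the following symbols.

\begin{itemize}
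\item[] $\Acal\subset M$ : the set of distinct weights
\item[] $N$ : the cardinality of $\Acal$
\item[] $W_i$ : the weights of $T$ on $E_{p_i}$, with their multiplicities
\item[] $h\in H^2(\PP^n,\Z)$ : the class of a hyperplane
\item[] $P$ : the Chern polynomial of $E$ (section \ref{sec.chern})
\item[] $\Bcal$ : the set of centers of $P$ (section \ref{sec.lines}).
\end{itemize}

\section{Splitting criteria}\label{sec.criteria}

No group acts in this section. We begin with two theorems of Horrocks
\cite{Horrocks}; see \cite[Chapter I, Theorems 2.3.1 and 2.3.2]{OSS}.

\begin{theo}[Horrocks]\label{th.horrocks}
Let $E$ be a vector bundle on $\PP^n$, $n\geq 2$.

i) If $H^q(\PP^n,E(t))=0$ for $0<q<n$ and all $t\in\Z$, then $E$ splits.

ii) If the restriction of $E$ to one plane splits, then $E$ splits.
\end{theo}

The next criterion goes back to Elencwajg and Forster
\cite{Elencwajg-Forster}. We need it for a line which is not assumed to be
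general, so we include the proof.

\begin{lem}\label{lem.one.line}
Let $E$ be a vector bundle on $\PP^n$, $n\geq 2$, and let $L$ be a line with
$E\vert_L\simeq\bigoplus_k\Ocal_L(d_k)$. If
$c_2(E)=\sum_{k<l}d_kd_l\,h^2$, then $E$ splits.
\end{lem}

{\em Proof :} By Theorem \ref{th.horrocks} ii) we may replace $\PP^n$ by a
plane containing $L$. Put $E'=\bigoplus_k\Ocal(d_k)$. The sequences
$0\to E(t-1)\to E(t)\to E(t)\vert_L\to 0$, together with the vanishing of
$H^0(E(t))$ for $t\ll0$, give
$$
h^0(E(t))\leq\sum_{j\leq t}h^0(E(j)\vert_L)=h^0(E'(t)).
$$
The same inequality holds for the dual bundles, so
$h^2(E(t))\leq h^2(E'(t))$ by Serre duality. The bundles $E$ and $E'$ have
the same rank and the same Chern classes, hence $\chi(E(t))=\chi(E'(t))$ by
Riemann-Roch. It follows that $h^1(E(t))\leq h^1(E'(t))=0$ for every $t$,
and Theorem \ref{th.horrocks} i) applies. $\Box$

\medskip

The last criterion rests on a dimension count of the kind used by Faltings
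in \cite{Faltings}.

\begin{lem}\label{lem.subbundle}
Let
$$
0\longrightarrow A\longrightarrow\bigoplus_{j=1}^{g}\Ocal(k_j)
\longrightarrow B\longrightarrow 0
$$
be an exact sequence of vector bundles on $\PP^m$. If $g\leq m$, then $A$
and $B$ split.
\end{lem}

{\em Proof :} We use induction on $g$. There is nothing to prove if $A$ or
$B$ is zero, so we may assume that both are non-zero. Then $m\geq g\geq 2$.
Let $K=\Ocal(k_1)$ be the first summand. Let $Z_B$ be the zero set of the
induced map $K\to B$, and $Z_A$ the zero set of the projection $A\to K$.

At a point of $Z_B$ the fiber of $K$ lies in the fiber of $A$, so $A\to K$
is onto at this point. Thus $Z_A\cap Z_B=\emptyset$. If both sets were
non-empty, their codimensions would be at most $\rk A$ and $\rk B$. They
would then meet, since $\rk A+\rk B=g\leq m$. So one of them is empty.

Dualizing the sequence exchanges the two sets, and we may assume that
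$Z_B=\emptyset$. Then $B/K$ is a vector bundle, and we have an exact
sequence
$$
0\longrightarrow A\longrightarrow\bigoplus_{j=2}^{g}\Ocal(k_j)
\longrightarrow B/K\longrightarrow 0.
$$
By induction $A$ and $B/K$ split. Since $m\geq2$ we get
${\rm Ext}^1(B/K,K)=0$, so $B$ splits too. $\Box$

\section{Localization on a fixed subspace}\label{sec.fixed}

In this section we prove Theorem {\bf C}. We first look at the action
\begin{equation}\label{eq.action}
t\cdot[x_0:\cdots:x_m:y]=[x_0:\cdots:x_m:ty]
\end{equation}
on $\PP^{m+1}$. It fixes the hyperplane $F=\{y=0\}$ and the point
$p=[0:\cdots:0:1]$. The filtration in the next proposition is the one by
which Ilten and S\"uss describe the equivariant bundles for this action
\cite[Section 8]{Ilten-Suss}. We choose the sign of the gradings by weights
so that the functions $y/x_i$ have degree one.

\begin{prop}\label{prop.filtration}
Let $E$ be a vector bundle of rank $r$ on $\PP^{m+1}$, equivariant for
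(\ref{eq.action}), and let $E\vert_F=\bigoplus_kE_k$ be its weight
decomposition along $F$. There are vector bundles $\Vcal_k$ on $F$,
$k\in\Z$, and exact sequences
\begin{equation}\label{eq.filtration}
0\longrightarrow\Vcal_{k-1}\longrightarrow\Vcal_k\longrightarrow E_k(k)
\longrightarrow0,
\end{equation}
such that $\Vcal_k=0$ for $k\ll0$, and $\Vcal_k$ is a split bundle of rank
$r$ for $k\gg0$.
\end{prop}

{\em Proof :} Let $U=\PP^{m+1}-\{p\}$, and let $\pi:U\to F$ be the
projection from $p$. This morphism is affine, with
$\pi_*\Ocal_U=\bigoplus_{j\geq0}\Ocal_F(-j)$. The sheaf
$\pi_*(E\vert_U)=\bigoplus_k\Ecal_k$ is a graded module of finite type over
this algebra, so $\Ecal_k=0$ for $k\ll0$. The ideal of $F$ is generated by
the part of degree one. Multiplication by this part gives exact sequences
$$
0\longrightarrow\Ecal_{k-1}(-1)\longrightarrow\Ecal_k\longrightarrow E_k
\longrightarrow0.
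$$
With $\Vcal_k=\Ecal_k(k)$ we obtain (\ref{eq.filtration}). By induction on
$k$ every $\Vcal_k$ is locally free, and its rank is $r$ for $k\gg0$.

For $k\gg0$ all the maps $\Vcal_k\to\Vcal_{k+j}$, $j\geq0$, are
isomorphisms. Hence $\Ecal_k$ is then also the part of degree $k$ of
$\pi_*(E\vert_{U-F})$. Now $U-F$ is the complement of the origin in the
affine space $\{y\neq0\}$. On this affine space $E$ is given by a finitely
generated graded projective module over $\C[x_0/y,\ldots,x_m/y]$. All the
variables have degree $-1$, so the module has a homogeneous basis, by the
graded Nakayama lemma. Call $e_1,\ldots,e_r$ the degrees of the basis
vectors. The part of degree $j$ of $\pi_*\Ocal_{U-F}$ is $\Ocal_F(-j)$ for
every $j\in\Z$. Therefore $\Ecal_k\simeq\bigoplus_l\Ocal_F(e_l-k)$ and
$\Vcal_k\simeq\bigoplus_l\Ocal_F(e_l)$ for $k\gg0$. $\Box$

\medskip

{\em Proof of Theorem {\bf C} :} Let $F\simeq\PP^m$ be a component of the
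fixed set with $m\geq r$. The action is not trivial, so there is a fixed
point $p\notin F$. We restrict $E$ to the span $\PP^{m+1}$ of $F$ and $p$.
There the action is $t\cdot[x:y]=[x:t^qy]$ with $q\neq0$. After replacing
$t$ by $t^{-1}$ if necessary, we have $q>0$.

The group of $q$-th roots of unity acts trivially on $\PP^{m+1}$, and it
decomposes the restricted bundle into $\C^*$-stable eigenbundles. Each of
them, after tensoring with a character, is equivariant for the quotient of
$\C^*$ by this group, that is, for the action (\ref{eq.action}).

Apply Proposition \ref{prop.filtration} to one of these eigenbundles. All
the $\Vcal_k$ have rank at most $r\leq m$. If $\Vcal_k$ splits, Lemma
\ref{lem.subbundle} and (\ref{eq.filtration}) show that $\Vcal_{k-1}$ and
$E_k$ split. By descending induction on $k$, all the $E_k$ split. Thus
$E\vert_F$ splits. Since $F$ contains a plane, $E$ splits by Theorem
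\ref{th.horrocks} ii). $\Box$

\section{Localization of the Chern polynomial}\label{sec.chern}

Throughout this section $\dim T=2$, and $E$ is a $T$-equivariant bundle of
rank $r$ on $\PP^n$. The set $\Acal$ is not contained in a line, so
$N\geq3$. Let $z_1,z_2$ be a basis of $M$. Every element of $M_\C$ is then a
linear form in $z=(z_1,z_2)$.

Let $x$ be the equivariant first Chern class of $\Ocal(1)$. By the
projective bundle formula,
$$
H^*_T(\PP^n,\C)=\C[x,z_1,z_2]\Big/\Big(\prod_{i=0}^n(x-a_i)\Big).
$$
Restriction to $p_i$ is the substitution $x=a_i$. The map to ordinary
cohomology is the substitution $x=h$, $z=0$.

\begin{defi}
For each $k$, choose a homogeneous polynomial $\gamma_k(x,z)$ of degree $k$
which represents the equivariant Chern class $c_k^T(E)$; it is unique when
$k\leq n$. The {\em Chern polynomial} of $E$ is
$$
P(u,x,z)=\sum_{k=0}^r(-1)^k\gamma_k(x,z)\,u^{r-k}.
$$
\end{defi}

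This polynomial is homogeneous of degree $r$ and monic in $u$. Restricting
the Chern classes to $p_i$ we get
\begin{equation}\label{eq.localization}
P(u,a_i(z),z)=\prod_{w\in W_i}\big(u-w(z)\big).
\end{equation}

\begin{theo}\label{th.roots}
Suppose that $N\geq12r-24$ and that the weights do not lie on a conic. Then
\begin{equation}\label{eq.roots}
P=\prod_{k=1}^r(u-m_kx-b_k)\quad{\rm with}\quad m_k\in\Q,\quad b_k\in M_\Q.
\end{equation}
In particular $c(E)=\prod_k(1+m_kh)$.
\end{theo}

\begin{rem}
Only (\ref{eq.localization}) enters the proof. So Theorem \ref{th.roots}
also holds for topological complex vector bundles which are equivariant for
the compact torus of $T$.
\end{rem}

The proof occupies the remainder of the section. Let $f$ be an irreducible
factor of $P$ in $\C[u,x,z_1,z_2]$, and let $s\leq r$ be its degree. It is
homogeneous, and we can take it monic in $u$. It defines an irreducible
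surface $S\subset\PP^3$ which does not contain the point $o=[1:0:0:0]$.

For $a\in\Acal$ let $\Pi_a$ be the plane $\{x=a(z)\}$. By
(\ref{eq.localization}), the restriction of $f$ to $\Pi_a$ is a product of
$s$ factors of the form $u-w(z)$. Let $\nu_a$ be the number of distinct
factors. We record three properties.

\begin{itemize}
\item[(a)] The set $S\cap\Pi_a$ is the union of $\nu_a\geq1$ lines.

\item[(b)] No line of $S$ lies in two of the planes $\Pi_a$. Indeed two of
these planes meet along a line through $o$, and $o\notin S$.

\item[(c)] The only point common to all the $\Pi_a$ is $o$. Indeed a common
point with $z\neq0$ would force the weights to be collinear, and $z=0$
forces $x=0$.
\end{itemize}

A surface is called {\em ruled} if it is a union of lines.

\subsection{The non-ruled components}\label{subsec.nonruled}

We use the following classical theorem \cite{Salmon}. Modern accounts, which
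allow singular surfaces, are in \cite[Section 3]{Guth-Katz} and
\cite{Kollar}.

\begin{theo}[Cayley-Salmon]\label{th.salmon}
An irreducible surface of degree $s$ in complex projective three-space which
is not ruled contains at most $s(11s-24)$ lines.
\end{theo}

\begin{lem}\label{lem.nonruled}
If $S$ is not ruled, then $N\leq12s-25$.
\end{lem}

{\em Proof :} Let $D(x,z)$ be the resultant of $f$ and
$\partial f/\partial u$ with respect to $u$. It is homogeneous of degree
$s(s-1)$. It is not zero, because $f$ is irreducible and the characteristic
is zero.

Fix $a\in\Acal$. The localization of $\C[x,z]$ at the prime ideal
$(x-a(z))$ is a discrete valuation ring with residue field $\C(z)$. Over
this field $f$ has $\nu_a$ distinct roots. So the greatest common divisor of
$f$ and $\partial f/\partial u$ over $\C(z)$ has degree $s-\nu_a$, and the
reduction of their Sylvester matrix has corank $s-\nu_a$. Its determinant
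$D$ is therefore divisible by $(x-a(z))^{s-\nu_a}$. The linear forms
$x-a(z)$, $a\in\Acal$, are pairwise non-proportional, hence
$$
\sum_{a\in\Acal}(s-\nu_a)\leq s(s-1).
$$
By (a), (b) and Theorem \ref{th.salmon} we also have
$\sum_{a\in\Acal}\nu_a\leq s(11s-24)$. Adding the two inequalities gives
$Ns\leq s(12s-25)$. $\Box$

\subsection{The ruled components}\label{subsec.ruled}

\begin{lem}\label{lem.ruled}
Suppose that $S$ is ruled and is not a plane. Then $S$ is a smooth quadric,
and the weights lie on a conic.
\end{lem}

{\em Proof :} The lines of $S$ form an infinite closed subset of the
Grassmannian. Choose an irreducible closed curve $\Gamma$ in this subset.
The union of the lines of $\Gamma$ is a closed surface contained in $S$, so
it equals $S$.

Let $a\in\Acal$. Every line of $\Gamma$ meets the plane $\Pi_a$, hence it
meets one of the finitely many lines of $S\cap\Pi_a$. To meet a given line
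is a closed condition, and $\Gamma$ is irreducible. So there is a line
$L_a\subset S\cap\Pi_a$ which meets every line of $\Gamma$. By (b) the lines
$L_a$ are distinct.

Suppose that two of them meet at a point $v$. A line which meets both passes
through $v$ or lies in the plane that they span. By irreducibility, one of
these alternatives holds for all the lines of $\Gamma$. The second would
make $S$ a plane. Hence $S$ is a cone with vertex $v$. Every line of $S$
then passes through $v$, for otherwise $S$ would contain the plane spanned
by $v$ and this line. By (a), the point $v$ lies in all the planes $\Pi_a$.
This contradicts (c), as $v\in S$ and $o\notin S$.

The lines $L_a$ are thus pairwise skew, and there are at least three of
them. Three pairwise skew lines lie on a smooth quadric, and this quadric
contains every line which meets all three. So $S$ is this quadric.

Completing the square, we write
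$$
f=(u-l(x,z))^2-q(x,z),
$$
where $l$ is linear. Since $S$ is smooth, $q$ is a non-degenerate quadratic
form in three variables. By (a), the restriction of $q$ to the plane
$x=a(z)$ is the square of a linear form, so this restriction is degenerate.
Equivalently, the dual form $q^*$ vanishes at the covector $x-a$. The
equation $q^*=0$ defines a smooth projective conic. Hence
$a\mapsto q^*(x-a)$ is an irreducible polynomial of degree two on $M_\C$
which vanishes on $\Acal$. $\Box$

\medskip

{\em Proof of Theorem \ref{th.roots} :} We have $N\geq12r-24>12s-25$. By
Lemmas \ref{lem.nonruled} and \ref{lem.ruled}, every irreducible factor of
$P$ is linear. This gives (\ref{eq.roots}) with $m_k\in\C$ and
$b_k\in M_\C$. By (\ref{eq.localization}) we have $m_ka+b_k\in M$ for every
$a\in\Acal$. Taking two distinct values of $a$, we see that $m_k\in\Q$ and
$b_k\in M_\Q$. The formula for $c(E)$ follows by setting $x=h$ and $z=0$.
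$\Box$

\section{Restriction to invariant lines}\label{sec.lines}

\subsection{The centers}\label{subsec.centers}

In this subsection $\dim T=2$ and $P$ has the form (\ref{eq.roots}). We view
the roots of $P$ as affine maps
$$
\mu_k:M_\R\longrightarrow M_\R,\qquad\mu_k(a)=m_ka+b_k.
$$
By (\ref{eq.localization}), $W_i$ consists of
$\mu_1(a_i),\ldots,\mu_r(a_i)$. We embed $M_\R$ in the projective plane
$\PP(\R\oplus M_\R)$ by $a\mapsto[1:a]$.

\begin{defi}
If $\mu_k\neq\mu_l$, the {\em center} of the pair $\{k,l\}$ is the point
$$
\beta_{kl}=[\,m_k-m_l:b_l-b_k\,]\in\PP(\R\oplus M_\R).
$$
We denote by $\Bcal$ the set of centers. It has at most $r(r-1)/2$ elements.
\end{defi}

Let $a\neq a'$ be two points of $M_\R$, and suppose that $\mu_k\neq\mu_l$.
Then
\begin{equation}\label{eq.center}
\mu_k(a)-\mu_l(a)\in\R\,(a-a')\quad\Longleftrightarrow\quad
\beta_{kl}\ \hbox{lies on the line through $a$ and $a'$}.
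\end{equation}
Indeed, if $m_k\neq m_l$ the center is a finite point, and
$\mu_k(a)-\mu_l(a)=(m_k-m_l)(a-\beta_{kl})$. If $m_k=m_l$, the difference is
the non-zero vector $b_k-b_l$, and the center is the point at infinity in
this direction.

\begin{prop}\label{prop.good.line}
If the projective line through two distinct weights contains no center, then
$E$ splits.
\end{prop}

{\em Proof :} Call the two weights $a_i,a_j$, and let $L\subset\PP^n$ be the
line through $p_i$ and $p_j$. It is $T$-stable. A vector bundle on $\PP^1$
which is equivariant for a torus is a direct sum of equivariant line bundles
\cite{Kumar}. So
$$
E\vert_L\simeq\bigoplus_{k=1}^r\Ocal_L(d_k)\otimes\chi_k,\qquad
d_k\in\Z,\quad\chi_k\in M.
$$
The $k$-th summand has the weight $d_ka_i+\chi_k$ at $p_i$, and the weight
$d_ka_j+\chi_k$ at $p_j$. We number the summands so that
$d_ka_i+\chi_k=\mu_k(a_i)$ for all $k$.

Fix $k$. There is an index $l$ with $d_ka_j+\chi_k=\mu_l(a_j)$. Since
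$\mu_l(a_i)=\mu_l(a_j)+m_l(a_i-a_j)$, we get
$$
\mu_k(a_i)-\mu_l(a_i)=(d_k-m_l)(a_i-a_j).
$$
By (\ref{eq.center}) and our hypothesis, this forces $\mu_k=\mu_l$. The left
hand side is then zero, so $d_k=m_l=m_k$.

Thus $E\vert_L\simeq\bigoplus_k\Ocal_L(m_k)$. By (\ref{eq.roots}) we have
$c_2(E)=\sum_{k<l}m_km_l\,h^2$, and Lemma \ref{lem.one.line} shows that $E$
splits. $\Box$

\subsection{Proof of Theorem A}

To find a line which avoids the centers, we use the following theorem
\cite{Han}.

\begin{theo}[Han]\label{th.han}
Let $\Acal'$ be a finite subset of the real plane which is not contained in
a line. Some point of $\Acal'$ lies on at least
$\lceil\vert\Acal'\vert/3\rceil+1$ of the lines joining two points of
$\Acal'$.
\end{theo}

\underline{\em Part (i) when $\dim T=2$.}

\medskip

We have $N\geq2r^2\geq12r-24$, because $r^2-6r+12=(r-3)^2+3>0$. So Theorem
\ref{th.roots} applies, and the set $\Bcal$ is defined. Let
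$\Acal'=\Acal-\Bcal$. Then
\begin{equation}\label{eq.count}
\vert\Acal'\vert\ \geq\ 2r^2-\frac{r(r-1)}{2}\ =\ \frac{3r^2+r}{2}.
\end{equation}

Suppose first that $\Acal'$ is not contained in a line. By Theorem
\ref{th.han} and (\ref{eq.count}), some $a\in\Acal'$ lies on more than
$r(r-1)/2$ lines joining it to other weights. Since $a\notin\Bcal$, each
center lies on at most one of these lines. One of them therefore contains no
center, and $E$ splits by Proposition \ref{prop.good.line}.

Suppose now that $\Acal'$ is contained in a line. This line is rational, so
there is a non-zero cocharacter $\lambda$ of $T$ which is constant on
$\Acal'$. The action of $\C^*$ through $\lambda$ is not trivial, and it
fixes pointwise a linear subspace of dimension at least
$\vert\Acal'\vert-1\geq r$. So $E$ splits by Theorem {\bf C}.

\medskip

\underline{\em Part (i) when $\dim T\geq3$.}

\medskip

Choose a cocharacter $\lambda_1$ which takes distinct values on the points
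of $\Acal$. Choose three distinct points of $\Acal$. As $\dim T\geq3$, there
is a non-zero cocharacter $\lambda_2$ which takes the same value on these
three points. The cocharacters $\lambda_1,\lambda_2$ are linearly
independent, so they define an action of $(\C^*)^2$ on $\PP^n$ with finite
kernel. This action has $N$ distinct weights, and three of them are
collinear. Its weights thus do not lie on a conic, and the previous case
applies.

\medskip

\underline{\em Part (ii).}

\medskip

If some weight occurs at least $r+1$ times among $a_0,\ldots,a_n$, then $T$
fixes pointwise a linear subspace of dimension $r$. Theorem {\bf C}, applied
to any non-zero cocharacter, shows that $E$ splits. Otherwise
$N\geq(n+1)/r>2r^2$, and we are in the situation of part (i). $\Box$

\section{General two-dimensional tori}\label{sec.general}

In this section we prove Theorem {\bf B}. There may be about $r^2/2$
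centers, but they depend on only $3r$ parameters. When the weights are in
general position, few of them can therefore be centers.

Let $r\geq2$ and $n\geq12r$. For a list
$\sigma=((k_1,l_1),\ldots,(k_{2r},l_{2r}))$ of $2r$ pairs of distinct
indices in $\{1,\ldots,r\}$, consider the rational map
$$
(\C\oplus\C^2)^r\dashrightarrow(\PP^2)^{2r},\qquad
(m_k,b_k)_{k}\longmapsto
\big([\,m_{k_j}-m_{l_j}:b_{l_j}-b_{k_j}\,]\big)_{j}.
$$
Its source has dimension $3r$ and its target has dimension $4r$. Let $Y$ be
the union, over the finitely many lists $\sigma$, of the closures of the
images. It is a proper closed subset of $(\PP^2)^{2r}$.

We impose the following conditions on $(a_0,\ldots,a_n)\in(\C^2)^{n+1}$.

\begin{itemize}
\item[(G1)] The points $a_i$ are distinct, no three are collinear, and no
six lie on a conic.

\item[(G2)] The lines joining three disjoint pairs of these points have no
common point in $\PP^2$.

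\item[(G3)] For all distinct indices $i_1,\ldots,i_{2r}$, the tuple
$(a_{i_1},\ldots,a_{i_{2r}})$ is not in $Y$.
\end{itemize}

Each condition holds outside a proper closed subset of $(\C^2)^{n+1}$. Let
$\Phi$ be a non-zero polynomial which vanishes on the union of these three
subsets.

\medskip

{\em Proof of Theorem {\bf B} :} Suppose that $\Phi(a_0,\ldots,a_n)\neq0$,
and let $E$ be an equivariant bundle of rank $r$. By (G1) the action has
finite kernel, its weights do not lie on a conic, and $N=n+1>12r$. So
Theorem \ref{th.roots} applies, and the set $\Bcal$ is defined.

By (G3), at most $2r-1$ weights are centers. Hence $\Acal'=\Acal-\Bcal$ has
at least $10r$ points. By (G1), the lines joining two points of $\Acal'$ are
distinct and contain no third weight. In particular, a center which is a
weight lies on none of these lines.

Let $\beta$ be a center which is not a weight. Two of our lines which pass
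through $\beta$ have no other common point, so they join disjoint pairs of
weights. By (G2), at most two of our lines pass through $\beta$. In all, at
most $r(r-1)$ of our lines contain a center. Their total number is at least
$\binom{10r}{2}>r(r-1)$, and Proposition \ref{prop.good.line} shows that $E$
splits. $\Box$

\section{Appendix: weights on a conic}

Suppose that $\dim T=2$, that $N\geq12r-24$, and that the weights lie on a
conic. Lemmas \ref{lem.nonruled} and \ref{lem.ruled} still show that the
components of the surface $P=0$ are planes and smooth quadrics. If they are
all planes and $N\geq2r^2$, the argument of section \ref{sec.lines} shows
that $E$ splits.

The relations (\ref{eq.localization}) alone cannot exclude the quadrics,
however large $N$ is. To see this, take an integer $R$ and weights
$a_i=\alpha_iz_1+\beta_iz_2$ with $\alpha_i^2+\beta_i^2=R^2$. The number of
integral points on this circle is unbounded as $R$ varies. The irreducible
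polynomial
$$
P=u^2+x^2-R^2(z_1^2+z_2^2)
$$
satisfies
$$
P(u,a_i(z),z)=(u-\beta_iz_1+\alpha_iz_2)(u+\beta_iz_1-\alpha_iz_2)
$$
for every $i$. For $R=1$ and the four weights $\pm z_1,\pm z_2$, it is the
Chern polynomial of the null-correlation bundle on $\PP^3$, with the action
of a maximal torus of ${\rm Sp}_4(\C)$.

\begin{thebibliography}{99}

\bibitem{Elencwajg-Forster} G. Elencwajg and O. Forster, {\em Bounding
cohomology groups of vector bundles on $\PP_n$}, Math. Ann. {\bf 246}
(1980), 251--270.

\bibitem{Faltings} G. Faltings, {\em Ein Kriterium f\"ur vollst\"andige
Durchschnitte}, Invent. Math. {\bf 62} (1981), 393--401.

\bibitem{Guth-Katz} L. Guth and N. H. Katz, {\em On the Erd\H{o}s distinct
distances problem in the plane}, Ann. of Math. {\bf 181} (2015), 155--190.

\bibitem{Han} Z. Han, {\em A note on the weak Dirac conjecture}, Electron.
J. Combin. {\bf 24} (2017), Paper 1.63.

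\bibitem{Hartshorne74} R. Hartshorne, {\em Varieties of small codimension in
projective space}, Bull. Amer. Math. Soc. {\bf 80} (1974), 1017--1032.

\bibitem{Hartshorne79} R. Hartshorne, {\em Algebraic vector bundles on
projective spaces: a problem list}, Topology {\bf 18} (1979), 117--128.

\bibitem{Horrocks} G. Horrocks, {\em Vector bundles on the punctured
spectrum of a local ring}, Proc. London Math. Soc. {\bf 14} (1964),
689--713.

\bibitem{Ilten-Suss} N. Ilten and H. S\"uss, {\em Equivariant vector bundles
on $T$-varieties}, Transform. Groups {\bf 20} (2015), 1043--1073;
arXiv:1305.0024.

\bibitem{Kaneyama} T. Kaneyama, {\em Torus-equivariant vector bundles on
projective spaces}, Nagoya Math. J. {\bf 111} (1988), 25--40.

\bibitem{Klyachko} A. A. Klyachko, {\em Equivariant bundles on toral
varieties}, Math. USSR-Izv. {\bf 35} (1990), 337--375.

\bibitem{Kollar} J. Koll\'ar, {\em Szemer\'edi-Trotter-type theorems in
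dimension 3}, Adv. Math. {\bf 271} (2015), 30--61.

\bibitem{Kumar} S. Kumar, {\em Equivariant analogue of Grothendieck's
theorem for vector bundles on $\PP^1$}, in: A tribute to C. S. Seshadri,
Birkh\"auser, 2003; arXiv:math/0304133.

\bibitem{OSS} C. Okonek, M. Schneider and H. Spindler, {\em Vector bundles
on complex projective spaces}, Progress in Math. {\bf 3}, Birkh\"auser,
1980.

\bibitem{Payne} S. Payne, {\em Toric vector bundles, branched covers of
fans, and the resolution property}, J. Algebraic Geom. {\bf 18} (2009),
1--36.

\bibitem{Salmon} G. Salmon, {\em A treatise on the analytic geometry of
three dimensions}, Vol. II, 5th edition, 1915.

\bibitem{Stapleton} D. Stapleton, {\em A noncombinatorial proof that toric
rank 2 bundles on projective space split}, arXiv:2001.11075.

\end{thebibliography}

\end{document}
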